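\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,microtype}
\usepackage{hyperref}

\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\bP{\mathbb{P}}
\def\bZ{\mathbb{Z}}
\def\barM{\overline{\cM}}
\newcommand{\Tev}{{\mathsf{Tev}}}
\newcommand{\vTev}{{\mathsf{vTev}}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{A short proof of the enumerativity of virtual Tevelev degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lian and Pandharipande proved that the virtual Tevelev degrees of homogeneous
spaces and of hypersurfaces of low degree count actual curves once the curve
class is large. We give a short proof of these results and of the general
criterion behind them. The study of boundary strata is replaced by one
Riemann--Roch count: the number of rational trees of a stable map through general
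points is at most $h^1$ of the tangent bundle restricted to the main component.
The proof gives explicit bounds, covers genus $0$ at the same time, and applies to
a larger set of hypersurfaces, including all nonsingular cubics of dimension at
least $3$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Tevelev degrees}

\subsection{Definitions}
Throughout, $X$ is a nonsingular complex projective Fano variety of dimension
$r\geq 1$. For a morphism $u$ from a nodal curve to $X$, \emph{degree} means
anticanonical degree, $\deg u=\deg u^*T_X$. We consider only integers $g,n\geq 0$
and classes $\beta\in H_2(X,\bZ)$ for which the count is \textbf{well-posed}:
\begin{equation}\label{wellposed}
2g-2+n>0\qquad\text{and}\qquad \delta:=\int_\beta c_1(T_X)=r(n+g-1)\,.
\end{equation}
For fixed $g$, large $\delta$ is the same as large $n$. Stabilizing the domain and
evaluating at the markings gives a proper morphism
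$$\tau:\barM_{g,n}(X,\beta)\to\barM_{g,n}\times X^n$$
of virtual relative dimension $0$.

\begin{defn}
The \textbf{virtual Tevelev degree} $\vTev^X_{g,\beta}$ is the coefficient of the
fundamental class in $\tau_*[\barM_{g,n}(X,\beta)]^{vir}$. If the restriction of
$\tau$ to the locus $\cM_{g,n}(X,\beta)$ of nonsingular domains has a finite and
transverse general fiber, the number of points of that fiber is the
\textbf{geometric Tevelev degree} $\Tev^X_{g,\beta}$. The virtual degree is
\textbf{enumerative} if the geometric degree exists and the two agree.
\end{defn}

\subsection{Main results}
Buch and Pandharipande \cite{BP} computed virtual Tevelev degrees for many
homogeneous spaces and hypersurfaces. Lian and Pandharipande
\cite[Theorems 10 and 11]{LP} showed that these numbers are enumerative for large
$n$ if $X$ is homogeneous, or is a hypersurface of degree $e\geq3$ with
$r>(e+1)(e-2)$. We prove their theorems in the following stronger form.

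\begin{thm}\label{homogeneous}
Let $X=G/P$ be a projective homogeneous space of a linear algebraic group. If
$n\geq rg+2$, then $\vTev^X_{g,\beta}$ is enumerative.
\end{thm}

\begin{thm}\label{hypersurface}
Let $X\subset\bP^{r+1}$ be a nonsingular hypersurface of degree $e\geq 3$ with
$$r>(e-1)(e-2)\,.$$
If $n\geq r(r+1)g$, then $\vTev^X_{g,\beta}$ is enumerative.
\end{thm}

We also reprove the general criterion \cite[Theorem 23]{LP}, stated below as
Theorem \ref{criterion}, and the genus $0$ refinements
\cite[Corollaries 32 and 33]{LP}, see Section \ref{genus0}.

For $\bP^r$, the bound of Theorem \ref{homogeneous} agrees with that of Farkas and
Lian \cite{FL}. It cannot be lowered in general: for $\bP^1$, $g\geq1$, and
$n=g+1$, the virtual degree is $2^g$, while the geometric degree is $2^g-g-1$ by
\cite{CPS}.

\subsection{Earlier proofs}
The proof in \cite{LP} bounds the dimensions of boundary strata. Strata with
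irreducible rational tails are treated first, in three cases. Arbitrary trees then
require either the smoothness of genus $0$ strata or the deletion of trees together
with their markings. Deletion changes $n$ and $\beta$, so the number of deleted
markings must be bounded as well. The argument is run again to obtain the sharper
genus $0$ results. Cela and Lian \cite[Section 2.2]{CL} put this method in a general
form. Lian \cite{L} computed the geometric degrees of hypersurfaces directly and
obtained an effective bound on $\beta$, using the same kind of boundary analysis.

Beheshti, Lehmann, Lian, Riedl, Starr, and Tanimoto \cite{BLLRST} extended
enumerativity to all nonsingular hypersurfaces with $r\geq 3e-4$. Their method needs
further input on families of non-free lines (see \cite{Yu} for recent work on families
of lines). Their range is larger than ours for $e\geq5$. Theorem
\ref{hypersurface} includes cubic fourfolds, which are listed as open in
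\cite{BLLRST}.

Our proof examines a single stable map. We prune its domain to a curve without
moduli, keeping all $n$ markings, and count sections of a vector bundle. No
stratum has its dimension estimated.

Several ideas are taken from \cite{LP}: the hypotheses (i) and (ii) below, the
comparison of the number of tails with an obstruction space on the main component,
and the proof of Proposition \ref{upper}, which is that of
\cite[Proposition 13]{LP} with a bound in place of a vanishing. The alternative
between trees of degree greater than $r$ and trees of free curves is implicit in
\cite{LP} and is isolated in \cite{CL}. Lemma \ref{pencil} is an instance of the
classical base-point-free pencil trick. None of the results of these papers is
assumed.

\section{Stable maps in a general fiber}

\subsection{Overview}
We will bound one cohomology group from above (Proposition \ref{upper}) and from
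below (Proposition \ref{lower}). Fix a nonsingular curve $C$ of genus $g$ and
general points $p_1,\ldots,p_n\in C$. A general point imposes one condition on any
nonzero space of differentials, so by Serre duality
\begin{equation}\label{generalpoints}
h^1\Big(C,\cO_C\big(\textstyle\sum_{i\in J}p_i\big)\Big)=\max(g-|J|,0)
\qquad\text{for all } J\subset\{1,\ldots,n\}\,.
\end{equation}
Torsion sheaves on $C$ have no $H^1$. Hence, for a line bundle $M$ and a rank $r$
bundle $E$ on $C$,
\begin{equation}\label{torsion}
h^1(E)\leq r\,h^1(M)\quad\text{if there is a generically surjective map }
M^{\oplus r}\to E\,.
\end{equation}

\subsection{Combs}
A \textbf{comb} $D$ is obtained by attaching to $C$, at each $p_i$, a chain $T_i$ of
copies of $\bP^1$, called a \textbf{tooth}. The point $0$ of the first copy is glued
to $p_i$, and the point $0$ of each later copy is glued to the point $\infty$ of the
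previous one. Let $q_i$ be the point $\infty$ of the last copy. A tooth may be empty,
and then $q_i=p_i$. A \textbf{comb map} is a morphism $\phi:D\to X$ of degree at most
$\delta$ which is nonconstant on every component of every tooth.

\begin{lem}\label{sard}
Let $(x_1,\ldots,x_n)\in X^n$ be general. For every comb map $\phi:D\to X$ with
$\phi(q_i)=x_i$ for all $i$, evaluation at the $q_i$ gives a surjection
$$H^0(D,\phi^*T_X)\to\bigoplus_{i=1}^n T_{x_i}X\,.$$
\end{lem}

\begin{proof}
A comb is determined by the lengths of its teeth. Since $X$ is Fano, these lengths
are at most $\delta$, so finitely many $D$ occur. For each, the morphisms $D\to X$ of
degree at most $\delta$ form a scheme of finite type, with tangent space
$H^0(D,\phi^*T_X)$ at $\phi$ \cite[Sections I.1--I.2]{K}. Partition these schemes
into finitely many nonsingular locally closed subvarieties $S$. By generic smoothness
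\cite[III.10.7]{H}, all the evaluation maps $S\to X^n$ are smooth over a common dense
open set. If $\phi\in S$ lies over this set, then the subspace
$T_\phi S\subset H^0(D,\phi^*T_X)$ already surjects.
\end{proof}

Fix such points $x_i$, and let $f$ be any stable map in the fiber
$$\Phi=\tau^{-1}(C,p_1,\ldots,p_n,x_1,\ldots,x_n)\,.$$
Its domain consists of the \textbf{spine} $C$ and $b\geq0$ disjoint trees of
rational curves, each meeting $C$ once and carrying at most one marking. The $i$th
marking is either $p_i$ or lies on a tree attached at $p_i$. By stability and the
Fano condition, every tree has positive degree.

We prune $f$ as follows. Discard the unmarked trees. In each marked tree, keep only
the chain which joins $C$ to the marking, and collapse the components of the chain on
which $f$ is constant. The result is a comb map $\phi:D\to X$ with $\phi(q_i)=x_i$, so
Lemma \ref{sard} applies. Write
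$$u=f|_C=\phi|_C\,,\qquad E=u^*T_X\,,$$
and let $m$ be the number of empty teeth. The nonempty teeth come from distinct
trees, so
\begin{equation}\label{nmb}
n\leq m+b\,.
\end{equation}

\subsection{Markings on the spine}

\begin{prop}\label{upper}
If $m\geq1$, then $h^1(E)\leq r\cdot\max(g+1-m,0)$.
\end{prop}

\begin{proof}
Choose an empty tooth $T_j$, and let $J$ index the other $m-1$ empty teeth. By Lemma
\ref{sard}, there are $r$ sections of $E$ which form a basis at $p_j$ and vanish at
$p_i$ for all $i\in J$. They define a generically surjective map
$\cO_C(\sum_{i\in J}p_i)^{\oplus r}\to E$. Now use \eqref{generalpoints} and
\eqref{torsion}.
\end{proof}

\subsection{Rational trees}
Following \cite{LP}, let $t(X)$ be the least positive degree of an effective curve
class, and let $s(X)$ be the least positive degree of a class $\gamma$ for which the
evaluation $\barM_{0,1}(X,\gamma)\to X$ is surjective. A map $\bP^1\to X$ is
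\textbf{free} if the pullback of $T_X$ is globally generated. The deformations of a
nonconstant free map sweep out a dense subset of $X$ \cite[Section II.3]{K}, so its
degree is at least $s(X)$. The two hypotheses of \cite{LP} are:
\begin{enumerate}
\item[(i)] every map $\bP^1\to X$ is free,
\item[(ii)] $s(X)+t(X)\geq r+1$.
\end{enumerate}

\begin{prop}\label{lower}
Assume {\rm(i)} or {\rm(ii)}. Then every nonempty tooth has degree at least $s(X)$,
and
$$b\leq h^1(E)\,.$$
\end{prop}

\begin{proof}
Let $T_i$ be a nonempty tooth, of degree $a_i$. A bundle on $\bP^1$ whose sections
span one fiber is globally generated. By Lemma \ref{sard}, the last component of $T_i$
is therefore free. Its degree, and hence $a_i$, is at least $s(X)$.

Let $V_i$ be the space of sections of $\phi^*T_X$ on $T_i$ which vanish at $p_i$, and
let $W_i\subset T_{x_i}X$ be the space of their values at $q_i$. We claim
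\begin{equation}\label{tooth}
\dim W_i\leq a_i-1\,.
\end{equation}
This is clear if $a_i>r$. If $a_i\leq r$, then all components of $T_i$ are free: under
(i) by assumption, and under (ii) because a second component would force
$a_i\geq s(X)+t(X)>r$. On a free component of degree $a$, the sections vanishing at
$0$ form a space of dimension $a$. Restricting to the components one after another,
starting from $p_i$, we find $\dim V_i\leq a_i$. On the last component, the section
$d\phi(z\partial_z)$ is nonzero and vanishes at $0$ and $\infty$. Its extension by zero
lies in the kernel of $V_i\to W_i$, which proves \eqref{tooth}.

Set $W_i=0$ for the empty teeth. A tree which yields a nonempty tooth $T_i$ has
degree at least $\dim W_i+1$, and every other tree has degree at least $1$. Thus
$$\sum_i\dim W_i\leq\delta-\deg u-b\,.$$
The kernel of the restriction $H^0(D,\phi^*T_X)\to H^0(C,E)$ evaluates into
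$\bigoplus_iW_i$. By Lemma \ref{sard}, Riemann--Roch on $C$, and \eqref{wellposed},
\begin{align*}
rn&\leq h^0(E)+\sum_i\dim W_i\\
&\leq\big(\deg u+r(1-g)+h^1(E)\big)+\big(\delta-\deg u-b\big)
=rn+h^1(E)-b\,.\qedhere
\end{align*}
\end{proof}

\section{Asymptotic enumerativity}

Comparing the two bounds leaves only one way for enumerativity to fail.

\begin{prop}\label{failure}
Assume {\rm(i)} or {\rm(ii)}, and let $n\geq rg+2$. If $\vTev^X_{g,\beta}$ is not
enumerative, then there is a morphism $u:C\to X$ with
\begin{equation}\label{bad}
h^1(C,u^*T_X)\geq n\qquad\text{and}\qquad \deg u\leq(r-s(X))\,n+r(g-1)\,.
\end{equation}
\end{prop}

\begin{proof}
Suppose that no such morphism exists, and let $f\in\Phi$. If $m=0$, then Proposition
\ref{lower} and \eqref{nmb} give $h^1(E)\geq b\geq n$ and
$\deg u\leq\delta-n\,s(X)$, which is \eqref{bad}. So $m\geq1$, and
$$n-m\leq b\leq h^1(E)\leq r\cdot\max(g+1-m,0)\,.$$
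If $m\leq g$, then $n\leq rg+1-(r-1)(m-1)\leq rg+1$, contrary to assumption. Hence
$m>g$ and $b=h^1(E)=0$.

The domain of $f$ is therefore $C$, and $\cM_{g,n}(X,\beta)$ is smooth over
$\cM_{g,n}$ at $f$, with relative tangent space $H^0(C,E)$. This space has dimension
$rn$, so the surjection of Lemma \ref{sard} is an isomorphism, and $\tau$ is \'etale
at $f$.

The (possibly empty) fiber $\Phi$ thus lies in the open locus where the domain is
nonsingular, $H^1(f^*T_X)=0$, and $\tau$ is \'etale. Since $\tau$ is proper with
irreducible target, so does the general fiber. On this unobstructed locus, the
virtual class is the fundamental class \cite{BF}. Both Tevelev degrees then equal the
number of points in the general fiber, so $\vTev^X_{g,\beta}$ is enumerative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homogeneous}]
The variety $G/P$ is Fano with globally generated tangent bundle. So (i) holds, and
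\eqref{torsion} with $M=\cO_C$ gives $h^1(C,u^*T_X)\leq rg<n$ for every $u$. This
excludes \eqref{bad}.
\end{proof}

Next comes the general criterion of Lian and Pandharipande. Its numerical hypothesis
is called $(\star\star)_g$ in \cite{LP}.

\begin{thm}\label{criterion}
Assume {\rm(i)} or {\rm(ii)}, and suppose
$$\liminf_{\deg u\to\infty}\ \frac{\deg u}{h^1(u^*T_X)}>r-s(X)\,,$$
where $u$ runs over maps from nonsingular genus $g$ curves to $X$, and the ratio is
$+\infty$ if $h^1=0$. Then $\vTev^X_{g,\beta}$ is enumerative for all $n$ larger than
a constant depending only on $X$ and $g$.
\end{thm}

\begin{proof}
Otherwise, there are maps $u_n$ satisfying \eqref{bad} for arbitrarily large $n$.
Choose $c>0$ such that $T_X\otimes\omega_X^{-c}$ is globally generated. Applying
\eqref{torsion} with $M=u_n^*\omega_X^{c}$, we obtain
$$n\leq h^1(u_n^*T_X)\leq r(c\deg u_n+g)\,,$$
so $\deg u_n\to\infty$. But \eqref{bad} also gives
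$$\frac{\deg u_n}{h^1(u_n^*T_X)}\leq r-s(X)+\frac{r(g-1)}{n}\,,$$
which contradicts the hypothesis.
\end{proof}

For hypersurfaces, we need one more estimate.

\begin{lem}\label{pencil}
Let $X\subset\bP^{r+1}$ be a nonsingular hypersurface of degree $e\geq3$. Let
$u:C\to X$ be a morphism, and let $d$ be the degree of $L=u^*\cO(1)$. Then
$$h^1(C,u^*T_X)\leq(e-2)d+(r+1)g\,.$$
\end{lem}

\begin{proof}
The partial derivatives of the equation of $X$ define a surjection
$L^{\oplus(r+2)}\to L^{e}$. By the Euler sequence, its kernel $K$ surjects onto
$u^*T_X$. Two general linear combinations of the partial derivatives have no common
zero on $C$. After a linear change of coordinates, the first two summands
$L^{\oplus2}$ therefore already surject onto $L^e$, with kernel $L^{2-e}$. Projection
to the other $r$ summands gives an exact sequence
$$0\to L^{2-e}\to K\to L^{\oplus r}\to0\,.$$
We have $h^1(L^{2-e})\leq(e-2)d+g$ by Riemann--Roch, and $h^1(L)\leq g$ because $L$
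has a nonzero section. Since $h^1(u^*T_X)\leq h^1(K)$, the bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hypersurface}]
Put $k=e-2$ and $\iota=r-k$, so that $\omega_X^{-1}=\cO(\iota)$. The hypothesis
$r>(e-1)(e-2)$ says $\iota>k^2$. Both $s(X)$ and $t(X)$ are at least $\iota$, and
$2\iota>\iota+k=r$, so (ii) holds. Also $n\geq rg+2$: this follows from
$n\geq r(r+1)g$ if $g\geq1$, and from $n\geq3$ if $g=0$.

If enumerativity fails, then Proposition \ref{failure} and Lemma \ref{pencil} provide
an integer $d$ with
$$n\leq kd+(r+1)g\qquad\text{and}\qquad\iota d\leq kn+r(g-1)\,.$$
Eliminating $d$, we reach the contradiction
\[
n\leq(\iota-k^2)\,n\leq kr(g-1)+\iota(r+1)g<(k+\iota)(r+1)g=r(r+1)g\,.\qedhere
\]
\end{proof}

\section{The genus 0 case}\label{genus0}

When $g=0$, the bounds on $n$ in Theorems \ref{homogeneous} and \ref{hypersurface}
and in Proposition \ref{failure} all follow from \eqref{wellposed}. Every well-posed
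genus $0$ count on these homogeneous spaces and hypersurfaces is therefore
enumerative, which includes \cite[Corollary 33]{LP}. The general genus $0$ criterion
\cite[Corollary 32]{LP} follows as well.

\begin{cor}
Assume {\rm(i)} or {\rm(ii)}, and suppose that every nonconstant $u:\bP^1\to X$
satisfies
$$(r-s(X))\cdot h^1(\bP^1,u^*T_X)<r+\deg u\,.$$
Then every well-posed $\vTev^X_{0,\beta}$ is enumerative.
\end{cor}

\begin{proof}
A map $u$ as in \eqref{bad} has $h^1>0$, so is nonconstant. It satisfies
$0<r+\deg u\leq(r-s(X))\,n$. Hence $r-s(X)>0$ and
$r+\deg u\leq(r-s(X))\cdot h^1(\bP^1,u^*T_X)$, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLLRST}
R.~Beheshti, B.~Lehmann, C.~Lian, E.~Riedl, J.~Starr, and S.~Tanimoto,
\emph{On the asymptotic enumerativity property for Fano manifolds},
Forum Math. Sigma \textbf{12} (2024). arXiv:2310.15252.

\bibitem{BF}
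K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone},
Invent. Math. \textbf{128} (1997), 45--88.

\bibitem{BP}
A.~Buch and R.~Pandharipande, \emph{Tevelev degrees in Gromov--Witten theory},
arXiv:2112.14824.

\bibitem{CL}
A.~Cela and C.~Lian, \emph{Fixed-domain curve counts for blow-ups of projective
space}, arXiv:2303.03433.

\bibitem{CPS}
A.~Cela, R.~Pandharipande, and J.~Schmitt, \emph{Tevelev degrees and Hurwitz moduli
spaces}, Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022).

\bibitem{FL}
G.~Farkas and C.~Lian, \emph{Linear series on general curves with prescribed
incidence conditions}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem{H}
R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{K}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{L}
C.~Lian, \emph{Asymptotic geometric Tevelev degrees of hypersurfaces},
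Michigan Math. J., doi:10.1307/mmj/20226218. arXiv:2203.08171.

\bibitem{LP}
C.~Lian and R.~Pandharipande, \emph{Enumerativity of virtual Tevelev degrees},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{26} (2025), 71--89.
arXiv:2110.05520. Statement numbers refer to the version dated March 2023.

\bibitem{Yu}
C.~Yu, \emph{Dimensions of Fano schemes of lines on hypersurfaces},
arXiv:2610.38812.

\end{thebibliography}

\end{document}
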